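\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[hypertexnames=false]{hyperref}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Adding Perfect Matchings to Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract.}
For a bridgeless cubic graph $G$, let $l(G)$ be the least number of perfect matchings whose addition to $G$ gives a class 1 multigraph. We determine $l(G)$ whenever $G$ arises from a class 1 cubic graph by replacing some vertices with vertex-deleted Petersen graphs. It follows that every positive integer equals $l(G)$ for 3-connected cubic graphs $G$ of arbitrarily large girth. This disproves the conjecture of M\'a\v{c}ajov\'a, Mazzuoccolo, Mkrtchyan and Zerafa that $l(G)\leq 2$ whenever $l(G)$ is finite. We also show that an integer combination of perfect matchings equal to the all-one vector may need linearly many terms, which is the largest possible order of growth.

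\section{Introduction}

Graphs in this paper are finite and simple, while multigraphs may have parallel edges. For integers $p$ and $q$, let $[p,q]=\{i\in\mathbb{Z}\mid p\leq i\leq q\}$. An $r$-regular multigraph is \emph{class 1} if it has a proper $r$-edge-coloring, and \emph{class 2} otherwise. A \emph{2-factor} is a spanning 2-regular subgraph; the graph with no vertices is considered to have one. For a graph $G$ and $F\subseteq E(G)$, we write $\chi^F\in\mathbb{Z}^{E(G)}$ for the incidence vector of $F$, and $\one$ for $\chi^{E(G)}$.

Let $G$ be a bridgeless cubic graph, and let $M_1,\ldots,M_t$ be perfect matchings of $G$, not necessarily distinct. The $(t+3)$-regular multigraph $G+M_1+\cdots+M_t$ is obtained by adding, for each $i\in[1,t]$, a new parallel copy of every edge of $M_i$. Let $l(G)$ be the least $t\geq 0$ for which some multigraph of this form is class 1, and let $l(G)=\infty$ if there is no such $t$. Thus $l(G)=0$ exactly when $G$ is class 1, and $l(G)$ is finite exactly when $\one$ is an integer combination of incidence vectors of perfect matchings.

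The study of such combinations goes back to Seymour \cite{Seymour} in 1979. He showed that they exist for bridgeless cubic graphs containing no subdivision of the Petersen graph, whereas a parity argument excludes them for the Petersen graph itself. In 1987, Lov\'asz \cite{Lovasz} described the lattice generated by the perfect matchings of an arbitrary matching covered graph. The parameter $l(G)$ was introduced by M\'a\v{c}ajov\'a, Mazzuoccolo, Mkrtchyan and Zerafa \cite{MMMZ} in 2021 as a measure of how far a cubic graph is from being class 1. Using the theorem of Lov\'asz, they showed that $l(G)$ is finite if and only if no brick in the tight cut decomposition of $G$ is the Petersen graph. They also showed that $l(G)\leq 1$ if and only if four perfect matchings cover $E(G)$. In particular, the snarks of Esperet and Mazzuoccolo \cite{EM}, which have no such cover, satisfy $l(G)\geq 2$. To our knowledge, no graph with $2<l(G)<\infty$ has been exhibited.

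We compute $l(G)$ for the graphs given by the following standard construction.

\begin{defi}
Let $H$ and $K$ be cubic graphs, $x\in V(H)$ and $v\in V(K)$. To replace $x$ with $K-v$ is to delete $x$, add a disjoint copy of $K-v$, and attach the three edges formerly incident with $x$ to the three vertices of degree two of this copy, one to each. For $X\subseteq V(H)$, a Petersen expansion of $H$ at $X$ is a graph obtained by replacing every vertex of $X$ with a vertex-deleted Petersen graph.
\end{defi}

Call a set $Y\subseteq V(H)$ \emph{removable} if $H-Y$ has a 2-factor. For $X\subseteq V(H)$, let $\rho(H,X)$ be the least number of removable subsets of $X$ whose union is $X$, and let $\rho(H,X)=\infty$ if $X$ is not such a union.

\begin{restatable}[Main Theorem]{thm}{mainthm}\label{main}
Let $H$ be a class 1 cubic graph, let $X\subseteq V(H)$, and let $G$ be a Petersen expansion of $H$ at $X$. Then
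\[
l(G)=\rho(H,X).
\]
\end{restatable}

The reason is that each inserted Petersen graph can be repaired only by an added matching containing all three edges that leave it, and one such matching is enough. We may therefore make $l(G)$ large by choosing $H$ so that every copy can be repaired, but no perfect matching repairs many of them. We give two applications.

The first concerns the following conjecture of M\'a\v{c}ajov\'a, Mazzuoccolo, Mkrtchyan and Zerafa \cite{MMMZ}.

\begin{conj}\label{conj}
If $G$ is a bridgeless cubic graph and $l(G)$ is finite, then $l(G)\leq 2$.
\end{conj}

We show that Conjecture \ref{conj} is false, and that it remains false when $2$ is replaced by any other constant.

\begin{restatable}{thm}{valuesthm}\label{values}
The following statements hold.
\begin{itemize}
\item[(a)] For every integer $t\geq 3$, there is a 3-connected cubic graph $G_t$ of girth five and order $10t+8$ with $l(G_t)=t$.
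\item[(b)] For all positive integers $t$ and $g$, there is a 3-connected cubic graph $G$ of girth at least $g$ with $l(G)=t$.
\end{itemize}
\end{restatable}

All our examples have nontrivial 3-edge-cuts. We do not decide whether $l(G)\leq 2$ for every cyclically 4-edge-connected cubic graph other than the Petersen graph.

The second application concerns the matching lattice. Carvalho, Lucchesi and Murty \cite{CLM} proved that the lattice generated by the perfect matchings of a matching covered graph has a basis consisting of incidence vectors of perfect matchings. A connected bridgeless cubic graph $G$ of order $n$ is matching covered, and its lattice has rank at most $|E(G)|-n+2=n/2+2$. Hence, if $\one$ is an integer combination of perfect matchings of $G$, then it is such a combination with at most $n/2+2$ terms. We show that this bound is sharp up to a constant factor.

\begin{restatable}{thm}{latticethm}\label{lattice}
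Let $t\geq 3$ and $n=10t+8$. There is a 3-connected cubic graph of order $n$ in which $\one$ is an integer combination of incidence vectors of distinct perfect matchings, and every such combination has at least $t$ negative and at least $t+1$ positive coefficients. In particular, it has at least $(n-3)/5$ terms.
\end{restatable}

\section{Proof of the Main Theorem}

\subsection{Definitions and Preliminary Results}

We begin by expressing the definition of $l(G)$ as a linear equation.

\begin{lem}\label{linear}
Let $G$ be a cubic graph with perfect matchings $M_1,\ldots,M_t$. Then $G+M_1+\cdots+M_t$ is class 1 if and only if $G$ has perfect matchings $N_1,\ldots,N_{t+3}$ such that
\begin{equation}\label{eq-linear}
\one+\sum_{i=1}^{t}\chi^{M_i}=\sum_{j=1}^{t+3}\chi^{N_j}.
\end{equation}
\end{lem}

\begin{proof}
The left side of (\ref{eq-linear}) lists the edge multiplicities of $G+M_1+\cdots+M_t$. Since this multigraph is $(t+3)$-regular, a proper $(t+3)$-edge-coloring of it is a partition of its edges into $t+3$ perfect matchings.
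\end{proof}

Let $P$ be the Petersen graph, labeled as follows. It has a vertex $v$ with neighbors $u_0,u_1,u_2$, and its other six vertices form a cycle $h_0h_1\cdots h_5h_0$. The remaining edges are $u_jh_j$ for $j\in[0,5]$. Subscripts of $u$ are read modulo $3$, and subscripts of $h$ modulo $6$. The 6-cycle has exactly two perfect matchings,
\[
C^0=\{h_0h_1,h_2h_3,h_4h_5\}\quad\text{and}\quad C^1=\{h_1h_2,h_3h_4,h_5h_0\}.
\]
For $j\in[0,5]$, let
\[
F_j=\{vu_{j+2},\ u_jh_j,\ u_{j+1}h_{j+1},\ h_{j+2}h_{j+3},\ h_{j+4}h_{j+5}\}.
\]

The next lemma collects well-known facts. Part (b) is the parity obstruction of \cite{Seymour,Lovasz}; see also Gr\"unewald and Steffen \cite{GS} for its use in edge coloring. Part (c) describes the hexagonal core of $P$ in the sense of Steffen \cite{Steffen}. We include a proof.

\begin{lem}\label{petersen}
The following statements hold.
\begin{itemize}
\item[(a)] The perfect matchings of $P$ are $F_0,\ldots,F_5$.
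\item[(b)] Every perfect matching of $P$ contains an even number of edges of $C^0$.
\item[(c)] $\chi^{F_0}+\chi^{F_2}+\chi^{F_4}=\one+\chi^{C^0}-\chi^{C^1}$. In particular, each edge incident with $v$ lies in exactly one of $F_0,F_2,F_4$.
\end{itemize}
\end{lem}

\begin{proof}
Each $F_j$ is a perfect matching. Conversely, a perfect matching $F$ matches $v$ with one of $u_0,u_1,u_2$, and matches the other two with vertices $h_p$ and $h_q$, where $p\not\equiv q\pmod 3$. The other four vertices of the 6-cycle are matched along the cycle, so $p-q$ is odd. Hence $h_p$ and $h_q$ are adjacent, say $\{h_p,h_q\}=\{h_j,h_{j+1}\}$, and then $F=F_j$. This proves (a).

We have $|F_j\cap C^0|=2$ for even $j$ and $|F_j\cap C^0|=0$ for odd $j$, which gives (b). Finally, $F_0,F_2,F_4$ together contain each edge $vu_i$ once, each edge $u_jh_j$ once, each edge of $C^0$ twice, and no edge of $C^1$. This is (c).
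\end{proof}

\subsection{Perfect Matchings of a Petersen Expansion}

In this subsection, $H$ is a cubic graph, $X\subseteq V(H)$, and $G$ is a Petersen expansion of $H$ at $X$. We regard $E(H)$ as a subset of $E(G)$. For $x\in X$, let $P_x$ be the copy of $P-v$ that replaces $x$, let $C_x^0$ and $C_x^1$ be the copies of $C^0$ and $C^1$ in $P_x$, and let $D_x$ be the set of the three edges leaving $P_x$. We identify $D_x$ with the three edges of $P$ incident with $v$, so that $E(P_x)\cup D_x$ is identified with $E(P)$.

Since $P_x$ has nine vertices, every perfect matching $M$ of $G$ satisfies $|M\cap D_x|\in\{1,3\}$. We say that $M$ is \emph{open} at $x$ if $|M\cap D_x|=3$, and \emph{closed} at $x$ otherwise. Let
\[
O(M)=\{x\in X\mid M\text{ is open at }x\}.
\]
If $M$ is closed at $x$, then $M\cap(E(P_x)\cup D_x)$ is a perfect matching of $P$. If $M$ is open at $x$, then $M\cap E(P_x)$ is $C_x^0$ or $C_x^1$, and exchanging one of these sets for the other gives another perfect matching of $G$.

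\begin{lem}\label{open-sets}
A set $Y\subseteq X$ is removable in $H$ if and only if $Y=O(M)$ for some perfect matching $M$ of $G$.
\end{lem}

\begin{proof}
Let $M$ be a perfect matching of $G$. In $H$, the edge set $M\cap E(H)$ has degree three at each vertex of $O(M)$ and degree one at every other vertex. Thus $E(H)\setminus M$ is the edge set of a 2-factor of $H-O(M)$.

Conversely, let $F$ be the edge set of a 2-factor of $H-Y$, and let $J=E(H)\setminus F$. Then $J$ has degree three on $Y$ and degree one elsewhere. For each $x\in Y$, add $C_x^0$ to $J$. For each $x\in X\setminus Y$, choose a perfect matching of $P$ containing the single edge of $J\cap D_x$, and add its edges in $P_x$ to $J$. The result is a perfect matching $M$ of $G$ with $O(M)=Y$.
\end{proof}

\begin{lem}\label{signs}
Suppose that $\one=\sum_M\lambda_M\chi^M$, where $M$ ranges over the perfect matchings of $G$ and every $\lambda_M$ is an integer. Then $\sum_M\lambda_M=3$, and the following statements hold for each $x\in X$.
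\begin{itemize}
\item[(a)] The coefficients of the matchings open at $x$ sum to zero.
\item[(b)] Some matching open at $x$ has a negative coefficient, and some matching open at $x$ has a positive coefficient.
\end{itemize}
\end{lem}

\begin{proof}
Summing the given equation over the three edges at a vertex of $G$ gives $\sum_M\lambda_M=3$. Summing it over $D_x$ gives
\[
3=\sum_M\lambda_M|M\cap D_x|=3+2\sum_{M:\ x\in O(M)}\lambda_M,
\]
which proves (a).

If (b) fails, then by (a) every matching open at $x$ has coefficient zero. Summing over $C_x^0$, we obtain
\[
3=\sum_{M:\ x\notin O(M)}\lambda_M|M\cap C_x^0|.
\]
By Lemma \ref{petersen}(b), every term on the right is even, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\mainthm*

\begin{proof}
We first show that $l(G)\geq\rho(H,X)$. Suppose that $G+M_1+\cdots+M_t$ is class 1. By Lemma \ref{linear}, there are perfect matchings $N_1,\ldots,N_{t+3}$ with
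\[
\one=\sum_{j=1}^{t+3}\chi^{N_j}-\sum_{i=1}^{t}\chi^{M_i}.
\]
After equal terms are collected, every matching with a negative coefficient is one of $M_1,\ldots,M_t$. Lemma \ref{signs}(b) therefore gives $X=O(M_1)\cup\cdots\cup O(M_t)$. Each $O(M_i)$ is removable by Lemma \ref{open-sets}, so $t\geq\rho(H,X)$.

For the reverse inequality, we may assume that $s=\rho(H,X)$ is finite. By Lemma \ref{open-sets}, there are perfect matchings $R_1,\ldots,R_s$ of $G$ with $X=O(R_1)\cup\cdots\cup O(R_s)$. Choose pairwise disjoint sets $X_i\subseteq O(R_i)$ whose union is $X$. For $i\in[1,s]$ and $\varepsilon\in\{0,1\}$, let $R_i^\varepsilon$ be obtained from $R_i$ by replacing $R_i\cap E(P_x)$ with $C_x^\varepsilon$ for every $x\in X_i$. Since $R_i$ is open at these vertices, $R_i^0$ and $R_i^1$ are perfect matchings of $G$. Moreover,
\begin{equation}\label{eq-switch}
\sum_{i=1}^{s}\bigl(\chi^{R_i^0}-\chi^{R_i^1}\bigr)=\sum_{x\in X}\bigl(\chi^{C_x^0}-\chi^{C_x^1}\bigr).
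\end{equation}

Let $L_1,L_2,L_3$ be the color classes of a proper 3-edge-coloring of $H$. For each $x\in X$, each $L_j$ contains exactly one edge of $D_x$. Extend $L_j$ into $P_x$ by the unique member of $\{F_0,F_2,F_4\}$ containing this edge. Doing so for all $x\in X$ gives perfect matchings $N_1,N_2,N_3$ of $G$. Together they contain each edge of $E(H)$ once, and in each $P_x$ they use each of $F_0,F_2,F_4$ once. By Lemma \ref{petersen}(c),
\begin{equation}\label{eq-three}
\chi^{N_1}+\chi^{N_2}+\chi^{N_3}=\one+\sum_{x\in X}\bigl(\chi^{C_x^0}-\chi^{C_x^1}\bigr).
\end{equation}
Combining (\ref{eq-switch}) and (\ref{eq-three}) gives
\[
\one+\sum_{i=1}^{s}\chi^{R_i^0}=\chi^{N_1}+\chi^{N_2}+\chi^{N_3}+\sum_{i=1}^{s}\chi^{R_i^1}.
\]
By Lemma \ref{linear}, $G+R_1^0+\cdots+R_s^0$ is class 1. Hence $l(G)\leq s$.
\end{proof}

\section{Proof of Theorem \ref{values}}

For an integer $s\geq 3$, let $H_s$ be the bipartite cubic graph with parts
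\[
A=\{a_0,\ldots,a_{s-1}\}\quad\text{and}\quad B=\{b_0,\ldots,b_{s-1}\},
\]
in which $a_i$ is adjacent to $b_{i-1}$, $b_i$ and $b_{i+1}$. Subscripts are read modulo $s$. This graph is a prism when $s$ is even and a M\"obius ladder when $s$ is odd, so it is 3-connected. It is class 1 because it is bipartite.

\begin{lem}\label{ladder}
The following statements hold in $H_s$.
\begin{itemize}
\item[(a)] Every removable subset of $\{a_0\}\cup B$ contains at most one vertex of $B$.
\item[(b)] For every $j\in[0,s-1]$, the set $\{a_0,b_j\}$ is removable.
\end{itemize}
\end{lem}

\begin{proof}
A bipartite graph with a 2-factor has parts of equal size. Hence a removable set $Y\subseteq\{a_0\}\cup B$ satisfies $|Y\cap B|=|Y\cap A|\leq 1$. This proves (a).

For (b), it suffices to find $J_j\subseteq E(H_s)$ having degree three at $a_0$ and $b_j$ and degree one elsewhere, since $E(H_s)\setminus J_j$ is then the edge set of a 2-factor of $H_s-\{a_0,b_j\}$. Let $J_0$ consist of the five edges incident with $a_0$ or $b_0$, together with the edges $a_ib_i$ for $i\in[2,s-2]$. This set has the required degrees. For $j\in[1,s-1]$, let
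\[
J_j=\{a_ib_{i+1}\mid i\in[0,j-1]\}\cup\{a_ib_{i-1}\mid i\in[j+1,s]\}\cup\{a_0b_0,a_jb_j\}.
\]
The three sets in this union are disjoint because $s\geq 3$. The first covers $a_0,\ldots,a_{j-1}$ and $b_1,\ldots,b_j$ once each. The second covers $a_{j+1},\ldots,a_s$ and $b_j,\ldots,b_{s-1}$ once each, where $a_s=a_0$. The third covers $a_0,a_j,b_0,b_j$ once each. Thus $J_j$ also has the required degrees.
\end{proof}

The next lemma allows us to increase the girth.

\begin{lem}\label{bipartite}
Let $G$ be a bridgeless cubic graph, let $K$ be a connected bipartite cubic graph, and let $w\in V(K)$. If $G'$ is obtained from $G$ by replacing a vertex $z$ with $K-w$, then $l(G')=l(G)$.
\end{lem}

\begin{proof}
Let $e_1,e_2,e_3$ be the edges incident with $z$, identified with the three edges of $K$ incident with $w$. One part of $K-w$ has one more vertex than the other, and $e_1,e_2,e_3$ are all attached to the larger part. So every perfect matching of $G'$ contains exactly one of these edges, and restricts to a perfect matching of $G$. An equation of the form (\ref{eq-linear}) for $G'$ therefore restricts to one for $G$. By Lemma \ref{linear}, $l(G)\leq l(G')$.

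Conversely, let $L_1,L_2,L_3$ be the color classes of a proper 3-edge-coloring of $K$, where $e_i\in L_i$. For a perfect matching $M$ of $G$ containing $e_i$, let $M'=M\cup L_i$. This is a perfect matching of $G'$. For $j\in[1,3]$ and $f\in L_j$, we have $f\in M'$ if and only if $e_j\in M$. Now extend all the matchings in an equation (\ref{eq-linear}) for $G$ in this way. The coordinate of the new equation at $f\in L_j$ repeats the coordinate at $e_j$, so the equation holds for $G'$. Thus $l(G')\leq l(G)$.
\end{proof}

We use two standard facts. If $H$ and $K$ are 3-connected cubic graphs and $w\in V(K)$, then replacing a vertex of $H$ with $K-w$ gives a 3-connected cubic graph. Also, there are 3-connected bipartite cubic graphs of arbitrarily large girth.

\valuesthm*

\begin{proof}
Let $t\geq 1$, let $s=\max\{t,3\}$, and let $X=\{a_0,b_0,\ldots,b_{t-1}\}\subseteq V(H_s)$. Let $G_t$ be a Petersen expansion of $H_s$ at $X$. Then $G_t$ is a 3-connected cubic graph. Lemma \ref{ladder}(a) gives $\rho(H_s,X)\geq t$. By Lemma \ref{ladder}(b), the $t$ sets $\{a_0,b_j\}$ with $j\in[0,t-1]$ are removable, and their union is $X$. Hence Theorem \ref{main} gives
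\[
l(G_t)=\rho(H_s,X)=t.
\]

For (a), suppose that $t\geq 3$. Each replacement adds eight vertices, so $G_t$ has order $2t+8(t+1)=10t+8$. Each $P_x$ has girth five. Every edge of $H_t$ has an end in $B\subseteq X$, so a cycle not contained in a single $P_x$ enters and leaves some $P_x$. The vertices $u_0,u_1,u_2$ have pairwise distance three in $P-v$, so such a cycle has length at least five. Therefore $G_t$ has girth five.

For (b), take a 3-connected bipartite cubic graph $K$ of girth at least $g+2$ and a vertex $w\in V(K)$. Let $G$ be obtained by replacing every vertex of $G_t$ with $K-w$. Then $G$ is 3-connected, and $l(G)=t$ by repeated use of Lemma \ref{bipartite}. A cycle of $G$ either lies in one copy of $K-w$, or contains a path in such a copy joining two distinct neighbors of $w$. In both cases its length is at least $g$.
\end{proof}

If triangles are allowed, a counterexample to Conjecture \ref{conj} already exists on $32$ vertices. Let $H$ be obtained from $H_3=K_{3,3}$ by replacing $a_0$ with a triangle. Then $H$ is class 1. For each $b\in B$, the triangle and a 4-cycle form a 2-factor of $H-b$, while deleting two or three vertices of $B$ leaves $a_1$ with degree at most one. Thus $\rho(H,B)=3$, and a Petersen expansion $G$ of $H$ at $B$ has $8+3\cdot 8=32$ vertices and satisfies $l(G)=3$.

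\section{Proof of Theorem \ref{lattice}}

\latticethm*

\begin{proof}
We take the graph $G_t$ constructed in the proof of Theorem \ref{values}. Since $l(G_t)$ is finite, Lemma \ref{linear} expresses $\one$ as an integer combination of incidence vectors of perfect matchings.

Let $\one=\sum_M\lambda_M\chi^M$ be any such combination, with equal terms collected. For $j\in[0,t-1]$, let $\mathcal{M}_j$ be the set of perfect matchings of $G_t$ that are open at $b_j$. By Lemmas \ref{open-sets} and \ref{ladder}(a), the sets $\mathcal{M}_0,\ldots,\mathcal{M}_{t-1}$ are pairwise disjoint. By Lemma \ref{signs}(b), each contains a matching with a negative coefficient and a matching with a positive coefficient.

By Lemma \ref{signs}, the coefficients in each $\mathcal{M}_j$ sum to zero, while all the coefficients sum to three. Hence some matching outside $\mathcal{M}_0\cup\cdots\cup\mathcal{M}_{t-1}$ also has a positive coefficient. There are thus at least $t$ negative and at least $t+1$ positive coefficients, and so at least $2t+1=(n-3)/5$ terms.
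\end{proof}

\end{document}
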